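\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Condition}{Condition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\toP}{\overset{\P}{\longrightarrow}}
\newcommand{\tod}{\overset{d}{\longrightarrow}}

\begin{document}
\title{The largest percolation clusters of random split trees\\ in all regimes}
\author{Claude}
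\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic sizes of the largest clusters for Bernoulli bond percolation on random split trees with $n$ balls and branch factor $b$, throughout the range of parameters $p_n$ in which the non-root clusters are unbounded. When $p_n\to1$ we obtain a Poisson limit. It extends a theorem of Berzunza and Holmgren from the window $1-p_n\sim c/\ln n$ to all $1/n\ll1-p_n\ll1$, and removes their extra condition for vertex counts. For $1/b<p<1$ the clusters have polynomial size and are described by a branching random walk, and for $p<1/b$ they have logarithmic size. Under a logarithmic moment condition, the transition takes place in a window of width $1/\ln n$ around $1/b$, where the largest clusters have $(\Phi+o(1))\ln^3n$ vertices for an explicit $\Phi$.
\end{abstract}

\section{Introduction}

We study the largest clusters that remain when the edges of a random split tree are deleted independently. Split trees, due to Devroye \cite{Dev}, give a common framework for binary search trees, $m$-ary search trees, quad trees, tries and several other data structures. A split tree $T_n$ stores $n$ balls in the vertices of a $b$-ary tree. We retain each edge with probability $p_n$, and we measure a cluster either by its number of vertices or by its number of balls.

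Most of the work on percolation on trees of logarithmic height concerns the regime
\begin{equation}\label{super}
p_n=1-c/\ln n+o(1/\ln n),\qquad c>0,
\end{equation}
in which the root cluster contains a positive fraction of the tree; see Bertoin \cite{Be1}. The next largest clusters then have size of order $n/\ln n$ and a Poisson limit. This was proved by Bertoin \cite{Be2} for random recursive trees, by Bertoin and Uribe Bravo \cite{BU} for preferential attachment trees, and by Berzunza and Holmgren \cite{BH} for split trees. The fluctuations of the root cluster of a split tree were found by Berzunza, Cai and Holmgren \cite{BCH}. For vertex counts, \cite{BH} requires a non-lattice split vector and a rate of convergence for the expected number of vertices, and it asks whether the latter assumption can be dropped.

Outside \eqref{super}, more is known for special trees. For recursive trees, Baur \cite{Baur} treated general $p_n\to1$, while fixed $p$ was studied by Baur and Bertoin \cite{BB} and by Gu and Yuan \cite{GY}. Desmarais, Holmgren and Wagner \cite{DHW} obtained the limit law of the root cluster for fixed $p$ in a family that includes binary search trees. Holmgren, Ischebeck and Janson \cite{HIJ} recently proved limit theorems for additive functionals of fractional split trees, which apply to the root cluster when $p$ is fixed (see Section \ref{secmain}). Arias-Castro \cite{AC} considered the largest cluster of an infinite regular tree among those that start in the first generations, for $p\le1/b$.

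The purpose of this work is to describe the largest clusters of a general split tree for the whole range of $p_n$. For the binary search tree, for instance, our results say that the largest non-root cluster has size
\[
\begin{array}{ll}
\sim \ln n\big/\ln\frac1{4p(1-p)} & \text{for fixed } p<1/2,\\[3pt]
\sim \frac{4}{27\pi^2}\ln^3n & \text{for } p=1/2,\\[3pt]
\text{of order } n^{2p-1} & \text{for fixed } p\in(1/2,1),\\[3pt]
\text{of order } (1-p_n)n^{2p_n-1} & \text{for } 1/n\ll1-p_n\ll1,
\end{array}
\]
with limit laws in the last two cases. We also follow the transition through $p=1/2$. To our knowledge, the results at and near the critical point are new even for this tree.

For $p_n\to1$ we follow the plan of \cite{BH}: we first locate the large sub-trees that are cut off, and then find the root cluster of each. The renewal estimates, which for split trees go back to Holmgren \cite{Hol} and Broutin and Holmgren \cite{BrH}, must now be uniform in $p$. Near $p=1/b$ the mechanism is different, because the largest clusters are large deviations that occur far from the root. We compare the exponential moments of a cluster with the solution of a Riccati equation, and obtain the size of the largest clusters from its explosion time.

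\subsection{Random split trees}

Fix integers $b\ge2$, $s\ge1$, $0\le s_0\le s$ and $0\le bs_1\le s+1-s_0$, and a random probability vector $\cV=(V_1,\dots,V_b)$. As usual \cite{Dev}, there is no loss in taking its components exchangeable. Let $\T$ be the infinite $b$-ary tree with root $\circ$. A vertex $v$ has depth $|v|$ and children $v1,\dots,vb$, and it carries an independent copy $\cV_v=(V_{v,1},\dots,V_{v,b})$ of $\cV$.

The number $n_v$ of balls in the sub-tree rooted at $v$ is defined recursively from $n_\circ=n$. If $n_v\le s$, then $v$ keeps its balls and $n_{v1}=\dots=n_{vb}=0$. If $n_v>s$, then $v$ keeps $s_0$ balls and, given $n_v$ and $\cV_v$, we draw independently
\begin{equation}\label{split}
(n_{v1},\dots,n_{vb})\sim(s_1,\dots,s_1)+\mathrm{Mult}(n_v-s_0-bs_1,\cV_v).
\end{equation}
The split tree is $T_n=\{v:n_v\ge1\}$, and $N^{(n)}$ is its number of vertices. The binary search tree has $b=2$, $s=s_0=1$, $s_1=0$ and $V_1$ uniform. We assume throughout the standard non-degeneracy condition.

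\begin{Condition}\label{cond}
$\P(0<V_1<1)=1$.
\end{Condition}

Let $a$ be the span of $\ln V_1$, that is, the largest $a>0$ with $\ln V_1\in a\Z$ a.s. In the non-lattice case we put $a=0$. Define $L_\circ=1$, $L_{vi}=L_vV_{v,i}$ and
\[
\kappa(r)=b\,\E[V_1^r],\qquad \mu=b\,\E[-V_1\ln V_1],\qquad \nu=\E[-\ln V_1],\qquad \sigma^2=1-1/b .
\]
The function $\kappa$ is continuous and strictly decreasing on $[0,\infty)$, with $\kappa(0)=b$ and $\kappa(1)=1$. So for $p\in(1/b,1]$ there is a unique $\gamma(p)\in(0,1]$ with
\[
p\,\kappa(\gamma(p))=1 .
\]
It is continuous in $p$, and $1-\gamma(p)\sim(1-p)/\mu$ as $p\to1$.

\subsection{Main results}\label{secmain}

We perform percolation on all of $\T$, independently of the split tree. Let $\xi_v$ be the indicator that the edge above $v$ is retained, and let $\cC_v$ consist of $v$ and those of its descendants that are joined to it by retained edges. Put
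\[
X_v=\sum_{u\in\cC_v}w(n_u),
\]
where $w(m)=\one_{\{m\ge1\}}$ if we count vertices, and $w(m)=m\one_{\{m\le s\}}+s_0\one_{\{m>s\}}$ if we count balls. The root cluster has size $C_0=X_\circ$. The sizes $C_1\ge C_2\ge\cdots$ of the other clusters are the $X_v$ with $v\ne\circ$ and $\xi_v=0$, ranked in decreasing order. We write $X(m)$ for the size of the root cluster of $T_m$, and we set $q_n=1-p_n$ and $\gamma_n=\gamma(p_n)$. Unless stated otherwise, the results hold for both notions of size.

The normalization above the critical point comes from the following proposition.

\begin{proposition}\label{mean}
There is a continuous function $(p,u)\mapsto A_p(u)$ from $(1/b,1]\times\mathbb R$ to $(0,\infty)$, constant in $u$ if $a=0$ and $a$-periodic in $u$ otherwise, such that for every $p_0>1/b$ and $r\ge1$,
\[
\E X(m)=m^{\gamma(p)}\big(A_p(\ln m)+o(1)\big)\qquad\text{and}\qquad \E X(m)^r=O(m^{r\gamma(p)})
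\]
as $m\to\infty$, uniformly in $p\in[p_0,1]$.
\end{proposition}

For balls, $A_1\equiv1$. For vertices, $nA_1(\ln n)\sim\E N^{(n)}$, so that if $a=0$ then $A_1$ is the constant $\alpha=\lim\E N^{(n)}/n$ of \cite{Hol}. When $p$ is fixed and $s_1=0$, the root cluster is a fractional split tree with split vector $(\xi_iV_i)_{i\le b}$. In that case the asymptotics of its mean, and its limit law, also follow from \cite[Theorems 2.1 and 2.2]{HIJ}. We need the uniformity in $p$, and we give a direct proof.

\begin{theorem}\label{T1}
Suppose that $q_n\to0$ and $nq_n\to\infty$. If $a>0$, suppose also that $\ln(1/q_n)\to\varrho$ modulo $a$. Put $a_n=A_1(\ln n)n^{\gamma_n}$. Then $C_0/a_n\toP1$ and, for every $r>1$,
\[
\Big(\frac{C_i}{q_na_n}\Big)_{i\ge1}\tod({\rm x}_i)_{i\ge1}\qquad\text{in }\ell^r,
\]
where ${\rm x}_1\ge{\rm x}_2\ge\cdots$ are the atoms of a Poisson process on $(0,\infty)$ with intensity
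\[
\Lambda(\dd x)=\frac{\dd x}{\mu x^2}\quad\text{if }a=0,\qquad\qquad \Lambda=\frac a\mu\sum_{x\in\exp(\varrho+a\Z)}\frac{\delta_x}{x}\quad\text{if }a>0 .
\]
\end{theorem}

In the regime \eqref{super} we have $n^{\gamma_n}\sim ne^{-c/\mu}$. Thus Theorem \ref{T1} contains Theorems 1 and 2 of \cite{BH}, and it shows that Condition 2 of that paper is not needed. It also covers vertex counts in the lattice case. For balls in the lattice case, and in the notation of \cite[Theorem 3]{BH}, the limit of $(C_i\ln n/n)_{i\ge1}$ has as intensity the image of $c\mu^{-1}\Xi_\varrho$ under $x\mapsto e^{-c/\mu}x$. The arXiv version of that theorem has $c\mu^{-1}e^{-c/\mu}\Xi_\varrho$ instead; the two measures agree only when $c/\mu\in a\Z$.

Next, for percolation with a fixed parameter $p>1/b$ and $\gamma=\gamma(p)$, let
\begin{equation}\label{W}
W_v=\lim_{k\to\infty}\ \sum_{u\in\cC_v,\ |u|=|v|+k}(L_u/L_v)^\gamma .
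\end{equation}
This is the limit of the additive martingale of a branching random walk. The second moment of its $k$-th increment is $O((p\kappa(2\gamma))^k)$, and $p\kappa(2\gamma)<1$, so $\E W_v=1$.

\begin{theorem}\label{T2}
Suppose that $p_n\to p\in(1/b,1)$, and put $\gamma=\gamma(p)$ and $a_n=A_p(\ln n)n^{\gamma_n}$. Then, for every $r>1/\gamma$,
\[
a_n^{-1}(C_0,C_1,C_2,\dots)\tod(W_\circ,{\rm y}_1,{\rm y}_2,\dots)\qquad\text{in }\ell^r,
\]
where ${\rm y}_1\ge{\rm y}_2\ge\cdots$ are the largest terms of the family $(L_v^\gamma W_v:v\neq\circ,\ \xi_v=0)$, defined with parameter $p$. Almost surely every ${\rm y}_i$ is positive.
\end{theorem}

We now turn to the critical point. For $t>0$ and $\lambda\in\mathbb R$, define
\[
\cI(t,\lambda)=\int_0^\infty\frac{\dd x}{t+\lambda x+\sigma^2x^2/2},\qquad
\Phi(\lambda)=\sup_{t>0}\frac{1-\nu\,\cI(t,\lambda)}{t},
\]
with $\cI(t,\lambda)=\infty$ if the denominator vanishes somewhere on $[0,\infty)$. Since $\cI(t,0)=\pi/(\sigma\sqrt{2t})$,
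\[
\Phi(0)=\frac{8\sigma^2}{27\pi^2\nu^2}.
\]

\begin{theorem}\label{T3}
Suppose that $\nu<\infty$, that $\eps_n=bp_n-1\to0$, and that $\eps_n\ln n\to\lambda\in[-\infty,\infty]$. Put
\[
k_n=\begin{cases}
2\sigma^2\eps_n^{-2}\ln n&\text{if }\lambda=-\infty,\\[2pt]
\Phi(\lambda)\ln^3n&\text{if }\lambda\in\mathbb R,\\[2pt]
\frac{\sigma^2\nu}{2e}\,\eps_n^{-3}n^{\gamma_n}&\text{if }\lambda=+\infty .
\end{cases}
\]
If size is the number of vertices, then $C_0/k_n\toP0$ and $C_i/k_n\toP1$ for every fixed $i\ge1$. If $s_0\ge1$, the same holds for the number of balls, with $s_0k_n$ in place of $k_n$.
\end{theorem}

The exponent $3$ can be understood as follows. At $p=1/b$, a sub-tree with $n^t$ balls has a root cluster of size $k\gg\ln^2n$ with probability roughly $\exp(-\pi^2\nu^2k/(2\sigma^2t^2\ln^2n))$. There are about $n^{1-t}$ such sub-trees, and the best choice is $t=2/3$.

Below the critical point the split vector no longer matters, and the rate is the one found in \cite{AC} for regular trees.

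\begin{theorem}\label{T4}
Suppose that $\limsup p_n<1/b$ and $\ln(1/p_n)=o(\ln n)$, and let size be the number of vertices. Then $C_0$ is tight and, for every fixed $i\ge1$,
\[
\frac{I(p_n)}{\ln n}\,C_i\toP1,\qquad\text{where}\quad I(p)=\ln\frac1{bp}+(b-1)\ln\frac{b-1}{b(1-p)} .
\]
\end{theorem}

If $nq_n=O(1)$, or if $p_n\le n^{-\delta}$ for some $\delta>0$, then $C_1$ is tight (see the end of Section \ref{S6}). Hence, when $\nu<\infty$, every sequence $(p_n)$ has a subsequence along which either $C_1$ is tight or one of the four theorems gives the number of vertices in the largest clusters. The condition $\nu<\infty$ enters only in Theorem \ref{T3}, and it holds for the usual examples.

We do not treat $p_n\to1/b$ when $\nu=\infty$. At and below the critical point our results for balls are also partial. They say nothing when $s_0=0$. When $s_0\ge1$, a cluster with $k$ vertices stores between $k$ and $sk$ balls, so for $s>1$ Theorem \ref{T4} gives only the order of magnitude.

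The paper is organized as follows. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S2} and \ref{S3}, assuming Proposition \ref{mean}, which is proved in Section \ref{S4}. Sections \ref{S5} and \ref{S6} contain the proofs of Theorems \ref{T3} and \ref{T4}. From now on, $c$ and $K$ denote positive constants that may change from line to line.

\section{Proof of Theorem \ref{T1}}\label{S2}

We first count the sub-trees of a given size, and then pass from sub-trees to clusters.

\subsection{Sizes of the sub-trees}

Write $m_1,\dots,m_b$ for the numbers of balls sent to the children of the root of $T_m$, and $\cV$ for the split vector of that root. By \eqref{split},
\begin{equation}\label{var}
\E[(m_i-mV_i)^2\mid\cV]\le K(1+mV_i).
\end{equation}
It follows that $n_v/n\toP L_v$ for each fixed $v$. Moreover, $|x^r-y^r|\le|x-y|^r$ for $r\le1$, and $|x^r-y^r|\le rm^{r-1}|x-y|$ for $r\ge1$ and $x,y\in[0,m]$. Hence, uniformly for $r$ in bounded subsets of $(0,\infty)$,
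\begin{equation}\label{pow}
\sum_i\E m_i^r=m^r\big(\kappa(r)+O(m^{-(r\wedge1)/2})\big).
\end{equation}
Adding one trial to a multinomial vector couples $T_m$ and $T_{m+1}$ so that every $n_v$ is non-decreasing in $m$. We shall also use the branching property: if the tree is explored from the root and stopped at a set of vertices, none an ancestor of another, then the percolated sub-trees rooted there are conditionally independent split trees with $n_v$ balls.

Let $M_n(x)=\#\{v:n_v\ge x\}$.

\begin{lemma}\label{basic}
For $r>1$ there is $\rho_r<1$, non-increasing in $r$, such that for all $k\ge0$ and $x>0$,
\[
\E\sum_{|v|=k}n_v^r\le\rho_r^kn^r,\qquad \E\sum_{v:\,n_v\le x}n_v^r\le\frac{nx^{r-1}}{1-\rho_r},\qquad \E M_n(x)\le\frac{Kn}x .
\]
Moreover, for each fixed $m$, the variable $N^{(m)}$ has a finite exponential moment.
\end{lemma}

\begin{proof}
Let $\rho_r=\sup_mm^{-r}\sum_i\E m_i^r$. We have $\sum_im_i^r<m^r$ unless one child receives all $m$ balls, an event of probability less than one. Since the ratio tends to $\kappa(r)<1$, we get $\rho_r<1$. The first bound follows by induction.

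For the second, apply the first below each topmost vertex $u$ with $n_u\le x$. These vertices satisfy $\sum n_u\le n$, so $\sum n_u^r\le nx^{r-1}$. Taking $r=2$ gives $\E\#\{v:y\le n_v\le2y\}\le Kn/y$, and summing over $y=2^jx$ gives the third bound. Finally, $T_m$ has at most $m$ vertices on each level, and it reaches level $k$ with probability at most $\rho_2^km^2$.
\end{proof}

The next result is a version of \cite[Proposition 1]{BH} that holds on all scales.

\begin{proposition}\label{count}
Under the assumptions of Theorem \ref{T1}, let $x=nq_n$, and let $\psi$ be a $C^1$ function with compact support in $(0,\infty)$. Then $q_n\sum_v\psi(n_v/x)\toP\int\psi\,\dd\Lambda$.
\end{proposition}

\begin{proof}
Put $\Psi(y)=\E\sum_v\psi(yL_v)$, so that $\Psi(y)=\psi(y)+\sum_i\E\Psi(yV_i)$. Let $(S_k)$ be the random walk from $0$ with step law $b\,\E[V_1;-\ln V_1\in\cdot\,]$, which has mean $\mu$ and span $a$. With $\tilde\psi(u)=e^{-u}\psi(e^u)$,
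\[
\frac{\Psi(y)}y=\sum_{k\ge0}\E\tilde\psi(\ln y-S_k),\qquad \Psi'(y)=\sum_{k\ge0}\E\psi'(ye^{-S_k}).
\]
The renewal measure of unit intervals is bounded, so $\Psi$ is Lipschitz. It vanishes on $[0,y_0]$ for some $y_0>0$. By the renewal theorem \cite[Section XI.1]{Fel}, $\Psi(y)/y-c_\psi(\ln y)\to0$ as $y\to\infty$, where $c_\psi=\mu^{-1}\int\tilde\psi$ if $a=0$, and $c_\psi(u)=a\mu^{-1}\sum_{j\in\Z}\tilde\psi(u+ja)$ if $a>0$. In particular $q_n\Psi(1/q_n)\to\int\psi\,\dd\Lambda$.

Telescoping over the tree gives $\sum_v\psi(n_v/x)-\Psi(n/x)=\sum_v(D'_v+D''_v)$, where
\[
D'_v=\sum_i\big[\Psi(n_{vi}/x)-\Psi(n_vV_{v,i}/x)\big],\qquad
D''_v=\sum_i\big[\Psi(n_vV_{v,i}/x)-\E[\Psi(n_vV_{v,i}/x)\mid n_v]\big].
\]
By \eqref{var}, $\E[|D'_v|\mid n_v]\le Kx^{-1}\sqrt{n_v}\,\one_{\{n_v\ge y_0x\}}$. Lemma \ref{basic} and a dyadic decomposition then give $\E\sum_v|D'_v|\le Knx^{-3/2}=o(n/x)$.

The $D''_v$ are centred and orthogonal, and $\E[(D''_v)^2\mid n_v]=(n_v/x)^2\eta(n_v/x)$, where $\eta(y)$ is the variance of $y^{-1}\sum_i\Psi(yV_i)$. The function $\eta$ is bounded. It tends to $0$ at infinity by dominated convergence, because $\sum_iV_i=1$ and $c_\psi(\ln(yV_i))=c_\psi(\ln y)$ a.s. By Lemma \ref{basic}, for every $R>0$,
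\[
\E\Big(\sum_vD''_v\Big)^2\le K(n/x)^2\sup_{y>R}\eta(y)+KRn/x .
\]
Since $n/x=1/q_n\to\infty$ and $R$ is arbitrary, this is $o((n/x)^2)$.
\end{proof}

\begin{corollary}\label{pp}
Under the assumptions of Theorem \ref{T1}, let $\Pi_n$ be the point process of the numbers $n_v/(nq_n)$, over $v\in T_n\setminus\{\circ\}$ with $\xi_v=0$. Then $\Pi_n$ converges in distribution, vaguely on $(0,\infty]$, to a Poisson process with intensity $\Lambda$.
\end{corollary}

\begin{proof}
Let $\varphi\ge0$ be $C^1$ with compact support in $(0,\infty)$, and put $\psi=1-e^{-\varphi}$. By Proposition \ref{count},
\[
\E\big[e^{-\int\varphi\,\dd\Pi_n}\mid(n_v)_v\big]=\prod_{v\neq\circ}\big(1-q_n\psi(n_v/(nq_n))\big)\toP\exp\Big(-\int\psi\,\dd\Lambda\Big).
\]
So the Laplace functionals converge. No mass escapes to infinity, since $\E\Pi_n([t,\infty))\le K/t$ by Lemma \ref{basic}.
\end{proof}

\subsection{From sub-trees to clusters}

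We realize the trees for all $n$ with the same split vectors. We also couple all percolation parameters, by retaining an edge when a uniform variable attached to it is at most the parameter.

\begin{proposition}\label{lln}
Let $p_n\to p\in(1/b,1]$ and $\gamma=\gamma(p)$. Consider percolation with parameter $p_n$ on $T_m$, where $m=m(n)\to\infty$. Then, for each fixed $v$,
\[
\frac{X_v}{A_p(\ln m)m^{\gamma_n}}\toP L_v^\gamma W_v .
\]
If $p=1$, then $W_v=1$.
\end{proposition}

\begin{proof}
Fix $k$, and let $\mathcal L$ be the set of $u\in\cC_v$ with $|u|=|v|+k$. With high probability this set is the same for the parameters $p_n$ and $p$. We have $X_v=\sum_{u\in\mathcal L}X_u+O(1)$. Condition on the percolated tree down to depth $|v|+k$.

For each fixed $u$, we have $n_u/m\toP L_u>0$, and $\ln L_u\in a\Z$ if $a>0$. So Proposition \ref{mean} shows that the conditional mean of $\sum_{u\in\mathcal L}X_u$ is
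\[
A_p(\ln m)m^{\gamma_n}\Big(\sum_{u\in\mathcal L}L_u^\gamma+o_{\rm p}(1)\Big).
\]
The conditional variance is at most $K\sum_{u\in\mathcal L}n_u^{2\gamma_n}$, whose expectation is at most $Km^{2\gamma_n}((p\kappa(2\gamma))^k+o(1))$. Apply Chebyshev's inequality, and let $n\to\infty$ and then $k\to\infty$. If $p=1$, the sums in \eqref{W} all equal $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The claim about $C_0$ is Proposition \ref{lln}. Let $x=nq_n$, and fix $\eta>0$ that is not an atom of $\Lambda$. Call $v\ne\circ$ \emph{large} if $\xi_v=0$ and $n_v\ge\eta x$. By Corollary \ref{pp}, the ranked finite list of the $n_v/x$, for $v$ large, converges in distribution to the list of the ${\rm x}_i\ge\eta$.

The variable $\xi_v$ is independent of $(n_v,X_v)$, and given $n_v=m$ the variable $X_v$ has the law of $X(m)$. Hence, for $\delta>0$, the expected number of large $v$ with $|X_v/(A_1(\ln n_v)n_v^{\gamma_n})-1|>\delta$ is at most
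\[
q_n\E M_n(\eta x)\,\sup_{m\ge\eta x}\P\Big(\Big|\frac{X(m)}{A_1(\ln m)m^{\gamma_n}}-1\Big|>\delta\Big).
\]
This tends to $0$ by Lemma \ref{basic} and Proposition \ref{lln}.

Since $(1-\gamma_n)\ln(1/q_n)\to0$, we have $n_v^{\gamma_n}\sim q_nn^{\gamma_n}\,n_v/x$ uniformly over large $v$. If $a>0$, Corollary \ref{pp} shows that $\ln(n_v/x)$ lies within $o_{\rm p}(1)$ of $\varrho+a\Z$ for all large $v$. Then $\ln n_v$ lies within $o_{\rm p}(1)$ of $\ln n+a\Z$, so $A_1(\ln n_v)/A_1(\ln n)\toP1$. If $a=0$, this ratio equals $1$. Altogether,
\[
\max_{v\text{ large}}\Big|\frac{X_v}{q_na_n}-\frac{n_v}x\Big|\toP0 .
\]

For the remaining clusters, Proposition \ref{mean} and Lemma \ref{basic} give, for $r>1$ and large $n$,
\[
\E\sum_{v:\,\xi_v=0,\ n_v<\eta x}X_v^r\le Kq_nn(\eta x)^{r\gamma_n-1}\le K\eta^{r\gamma_n-1}(q_na_n)^r .
\]
Also $\sum_i{\rm x}_i^r\one_{\{{\rm x}_i<\eta\}}\to0$ a.s.\ as $\eta\to0$. Ranking is a contraction in $\ell^r$, so letting $\eta\to0$ completes the proof.
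\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S3}

Choose $r'\in(1,r\gamma)$. By Proposition \ref{mean} and Lemma \ref{basic}, for large $n$ and all $k$,
\[
\E\sum_{|v|\ge k}(X_v/a_n)^r\le K\,\E\sum_{|v|\ge k}(n_v/n)^{r\gamma_n}\le K\rho_{r'}^k .
\]
By Proposition \ref{lln} and Fatou's lemma, the same bound holds for the variables $L_v^\gamma W_v$. Thus $(X_v/a_n)_{v\in\T}$ converges in probability in $\ell^r(\T)$ to $(L_v^\gamma W_v)_{v\in\T}$. On any finite set of edges, the configurations for $p_n$ and $p$ agree with high probability. We may therefore restrict to the vertices with $\xi_v=0$ and rank, which proves the convergence.

Finally, take infinitely many non-root vertices, none an ancestor of another. For these vertices the events $\{\xi_v=0,\,W_v>0\}$ are independent and have the same positive probability. Infinitely many of them occur, so every ${\rm y}_i$ is positive.\qed

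\section{Proof of Proposition \ref{mean}}\label{S4}

All constants in this section are uniform in $p\in[p_0,1]$. Write $\gamma=\gamma(p)$, $\beta=3\gamma/4$ and $f(m)=f_p(m)=\E X(m)$. By compactness, $p\kappa(\beta)\ge1+c$. The function $f_p(m)=\E\sum_vp^{|v|}w(n_v)$ is finite, continuous and non-decreasing in $p$, and it is positive for $m\ge1$. It satisfies
\begin{equation}\label{rec}
f(m)=w(m)+p\sum_i\E f(m_i),\qquad f(0)=0 .
\end{equation}

\begin{lemma}\label{reg}
We have $|f(m+1)-f(m)|\le K(m+1)^{\gamma-1}$ and $f(m)\ge cm^\gamma$. For each integer $j\ge1$, we have $\E X(m)^j\le K_jm^{j\gamma}$.
\end{lemma}

\begin{proof}
Let $g(m)=f(m+1)-f(m)$. For $m>s$, an additional ball goes to child $i$ with probability $V_i$, so $g(m)=p\sum_i\E[V_ig(m_i)]$. Put $m'=m-s_0-bs_1+1$, and let $Y$ be $\mathrm{Bin}(m',V_i)$ given $\cV$. Size-biasing gives, for $r\in(0,1]$,
\[
\E[V_i(m_i+1)^{r-1}]=\frac1{m'}\E\big[Y(Y+s_1)^{r-1};Y\ge1\big]=(m+1)^{r-1}\big(\E V_i^r+O(m^{-r/2})\big).
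\]
Here we used that $Y(Y+s_1)^{r-1}$ is within $s_1$ of $(Y+s_1)^r$, and argued as for \eqref{pow}. Hence the positive function $\phi(m)=2(m+1)^{\gamma-1}-(m+1)^{\beta-1}$ satisfies
\[
p\sum_i\E[V_i\phi(m_i)]-\phi(m)\le Km^{\gamma/2-1}-c(m+1)^{\beta-1}<0
\]
for all $m\ge m_0$, for some $m_0>s$. A positive maximum of $|g|/\phi$ over $\{0,\dots,m\}$ therefore cannot be attained at a point $\ge m_0$. This proves the first bound, and summing it gives $f(m)\le Km^\gamma$.

Now take $\phi(m)=m^\gamma+m^\beta$. By \eqref{pow}, $p\sum_i\E\phi(m_i)>\phi(m)$ for $m\ge m_0$, after increasing $m_0$. By \eqref{rec}, the minimum of $f/\phi$ over $\{1,\dots,m\}$ is attained below $m_0$. This gives the lower bound.

Finally, let $j\ge2$ and $f_j(m)=\E X(m)^j$, which is finite by Lemma \ref{basic}. Expand $(w(m)+\sum_i\xi_iX_i)^j$ and bound the mixed terms by induction on $j$, to get
\[
f_j(m)\le Km^{j\gamma}+p\sum_i\E f_j(m_i).
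\]
By \eqref{pow}, $p\sum_i\E m_i^{j\gamma}\le(1-c)m^{j\gamma}$ for large $m$. So the maximum of $f_j(k)/k^{j\gamma}$ over $1\le k\le m$ is either attained at a bounded $k$, or is at most $K/c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mean}]
The moment bound follows from Lemma \ref{reg} and Jensen's inequality. Let $F$ interpolate $f$ linearly on $[1,\infty)$, and put $F(y)=f(1)y^2$ on $[0,1]$. Then $|F'(y)|\le Ky^{\gamma-1}$ a.e., so $|F(y)-F(y')|\le K|y-y'|^\gamma$. By \eqref{rec} and \eqref{var}, the function
\[
R(y)=F(y)-p\sum_i\E F(yV_i)
\]
is $O(y^{\gamma/2})$ for $y\ge1$, and it is $O(y^2)$ for $y\le1$.

Put $G_p(u)=e^{-\gamma u}F(e^u)$, $z_p(u)=e^{-\gamma u}R(e^u)$ and $\omega_p=bp\,\E[V_1^\gamma;-\ln V_1\in\cdot\,]$. Then
\begin{equation}\label{ren}
G_p(u)=\int G_p(u-t)\,\omega_p(\dd t)+z_p(u).
\end{equation}
The functions $G_p$ are uniformly bounded and Lipschitz, and they are $O(e^u)$ as $u\to-\infty$. The function $z_p(u)$ is jointly continuous, and $|z_p(u)|\le Ke^{-c|u|}$. The probability measure $\omega_p$ has span $a$ and is continuous in $p$ in total variation. Its tail satisfies $\bar\omega_p(t)=\omega_p((t,\infty))\le be^{-ct}$. Let $\mu_p$ be its mean, and define the continuous function
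\[
A_p(u)=\frac1{\mu_p}\int z_p\quad(a=0),\qquad A_p(u)=\frac a{\mu_p}\sum_{j\in\Z}z_p(u+ja)\quad(a>0).
\]

We use the compactness proof of the renewal theorem. Let $p_k\to p$ in $[p_0,1]$ and $u_k\to\infty$. Along a subsequence, $G_{p_k}(u_k+\cdot)$ converges locally uniformly to a bounded Lipschitz function $G$, and $G=G*\omega_p$ by \eqref{ren}. By the Choquet--Deny lemma \cite[Sections XI.2 and XI.9]{Fel}, such a function is constant if $a=0$ and $a$-periodic if $a>0$. Integrating \eqref{ren} over $(-\infty,u]$, or summing it over $u-a\Z_+$ when $a>0$, gives
\[
\int_0^\infty G_p(u-t)\bar\omega_p(t)\,\dd t=\int_{-\infty}^uz_p,\qquad
\sum_{j\ge0}G_p(u-ja)\bar\omega_p(ja)=\sum_{j\ge0}z_p(u-ja).
\]
Evaluate these at $(p_k,u_k)$. By dominated convergence, the left-hand sides tend to $G(0)\mu_p$ and $G(0)\mu_p/a$ respectively. Hence $G_{p_k}(u_k)-A_{p_k}(u_k)\to0$ along the subsequence. This proves that $G_p(u)-A_p(u)\to0$ as $u\to\infty$, uniformly in $p$. The lower bound in Lemma \ref{reg} gives $A_p\ge c$.
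\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

In this section $p=p_n$, $\eps=\eps_n$, $\eps_\pm=\max(\pm\eps,0)$ and $h=\ln n$, and all statements are for large $n$. We allow any weight with
\[
w(0)=0,\qquad 0\le w\le s,\qquad w(m)=1\ \text{ for } m>s .
\]
This covers the number of vertices, and also the number of balls divided by $s_0$ when $s_0\ge1$.

\subsection{A Riccati equation}

Let $\gamma=\gamma(p)$ if $\eps>0$, and $\gamma=0$ otherwise. Put $z(u)=\int_0^ue^{\gamma t}\dd t$ and $\nu_n=-bp\,\E z(\ln V_1)$. Then $\gamma\to0$, and
\begin{equation}\label{nun}
\nu_n\to\nu,\qquad \nu_n\gamma=\eps_+,\qquad bp\,\E[z(u)-z(u+\ln V_1)]=\nu_ne^{\gamma u}.
\end{equation}
For $\theta>0$, let $y_\theta$ be the increasing solution of
\begin{equation}\label{ode}
\nu_ny'=Q(y):=\theta+\eps y+\sigma^2y^2/2,\qquad y(0)=0 .
\end{equation}
Equations of this type are classical for the total progeny of a critical Galton--Watson process; see Pakes \cite{Pak}. We shall see that $y_\theta(\ln m)$ approximates $\E e^{\theta X(m)}-1$. Put
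\[
\tau=\tau(\theta)=|\eps|+\sqrt\theta,\qquad\theta_*=\eps_-^2/(2\sigma^2).
\]
If $\theta\le\theta_*$, then $y_\theta\le|\eps|/\sigma^2$ at all times. If $\theta>\theta_*$, then $y_\theta$ explodes at time
\[
U(\theta)=\nu_n\int_0^\infty\frac{\dd y}{Q(y)}=\nu_n\cI(\theta,\eps),
\]
and $U$ is a decreasing bijection from $(\theta_*,\infty)$ to $(0,\infty)$. We shall prove Theorem \ref{T3} with $k_n$ replaced by
\[
k_n^*=\sup_{\theta>\theta_*}\frac{h-U(\theta)}\theta .
\]

\begin{lemma}\label{kn}
We have $k_n^*\sim k_n$ and $k_n^*/h\to\infty$.
\end{lemma}

\begin{proof}
For any $\ell>0$, we have $U(t/\ell^2)=\nu_n\ell\,\cI(t,\eps\ell)$.

If $\lambda$ is finite, take $\ell=h$. The function $(1-\nu\cI(t,\lambda))_+/t$ is continuous in $(t,\lambda,\nu)$ and is at most $1/t$. It vanishes for small $t$, locally uniformly in $(\lambda,\nu)$. Hence $k_n^*/h^3\to\Phi(\lambda)>0$.

If $\lambda=-\infty$, take $\ell=1/|\eps|$. Then $U((1+\delta)\theta_*)=O(1/|\eps|)=o(h)$ for every $\delta>0$, so $k_n^*\sim h/\theta_*$.

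If $\lambda=+\infty$, take $\ell=1/\eps$. Then
\[
k_n^*=\frac1{\gamma\eps^2}\sup_{t>0}\frac{\gamma h-\cI(t,1)}t,\qquad \cI(t,1)=\ln\frac2{\sigma^2t}+o(1)\quad\text{as }t\to0 .
\]
For constant $d$, the maximum of $(\gamma h+d-\ln(2/(\sigma^2t)))/t$ is $\frac12\sigma^2e^{\gamma h+d-1}$, and it is attained at a point that tends to $0$. Values $t\ge t_0$ contribute at most $\gamma h/t_0=o(e^{\gamma h})$. Thus $k_n^*\sim\sigma^2n^\gamma/(2e\gamma\eps^2)$, and $\gamma\sim\eps/\nu$. In all three cases $k_n/h\to\infty$.
\end{proof}

\begin{lemma}\label{U}
Let $\theta>\theta_*$ and $\delta,\zeta\in(0,1]$.
\begin{itemize}
\item[(i)] $U(\theta)-U((1+\delta)\theta)\ge c\delta/\tau$.
\item[(ii)] For $B\ge4/\sigma^2$, define $u_B$ by $y_\theta(u_B)=B\tau$. Then $c/(B\tau)\le U(\theta)-u_B\le K/(B\tau)$.
\item[(iii)] If $\theta\ge(1+\delta)\theta_*$, then $U(\theta)-U((1+\zeta)\theta)\le K_\delta\zeta/\tau$.
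\end{itemize}
\end{lemma}

\begin{proof}
We have $U(\theta)-U((1+\delta)\theta)=\nu_n\int_0^\infty\delta\theta\,\dd y/(Q(Q+\delta\theta))$. For (i), note that $Q\le3\theta$ on $[0,\theta/\tau]$. For (ii), note that $\sigma^2y^2/4\le Q(y)\le3y^2$ when $y\ge4\tau/\sigma^2$.

Under the assumption of (iii), $\eps_-y\le(1+\delta)^{-1/2}(\theta+\sigma^2y^2/2)$ and $\eps_-\le K\sqrt\theta$. Hence $Q(y)\ge c_\delta(\theta+\tau y)$, and we conclude from $\theta\int_0^\infty(\theta+\tau y)^{-2}\dd y=1/\tau$.
\end{proof}

\subsection{Exponential moments of the root cluster}

We first control the difference between $m_1$ and $mV_1$. Let $D(m)=\ln m-\ln(m_1\vee1)\ge0$.

\begin{lemma}\label{disc}
As $m\to\infty$,
\[
\eta(m):=\sup_{0\le g\le1/4}\E\Big|\int_{mV_1}^{m_1\vee1}t^{g-1}\dd t\Big|\to0 .
\]
In particular, $(D(m))_{m\ge1}$ is uniformly integrable.
\end{lemma}

\begin{proof}
With $Y=mV_1\vee1$, the absolute value is at most $(\ln(mV_1))_-+4|(m_1\vee1)-Y|\,Y^{-3/4}$. By \eqref{var}, the second term has expectation at most $K\E Y^{-1/4}$. Both expectations tend to $0$ by dominated convergence, since $\nu<\infty$. Taking $g=0$ shows that $D(m)+\ln V_1\to0$ in $L^1$.
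\end{proof}

For $\phi\ge0$ with $\phi(0)=0$, define the monotone operator
\[
\cT_\vartheta\phi(m)=e^{\vartheta w(m)}\,\E\prod_{i=1}^b\big(1+p\phi(m_i)\big)-1 .
\]
By the branching property, for the tree $T_m$,
\begin{equation}\label{iter}
1+\cT_\vartheta^k\phi(m)=\E\Big[\exp\Big(\vartheta\sum_{v\in\cC_\circ,\,|v|<k}w(n_v)\Big)\prod_{v\in\cC_\circ,\,|v|=k}\big(1+\phi(n_v)\big)\Big].
\end{equation}
We extend $y_\theta$ to $u<0$ by $y_\theta(u)=\theta z(u)/\nu_n$. The next lemma shows that multiples of $y_\theta$ are super- and sub-solutions for $\cT$.

\begin{lemma}\label{approx}
Let $\beta>0$ with $\beta\ne1$. There is $m_0>s$ with the following property. Let $\theta=\theta_n\to0$, fix $B\ge1$, and fix $u_0$, with $u_0\ge0$ if $\beta<1$ and $u_0\le0$ if $\beta>1$. Put $\phi(0)=0$ and $\phi(m)=\beta\,y_\theta(\ln m+u_0)_+$ for $m\ge1$. Then, for large $n$ and all $m\ge m_0$ such that $0<y_\theta(\ln m+u_0)\le B\tau$,
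\[
\cT_{\beta^2\theta}\phi(m)\le\phi(m)\quad\text{if }\beta<1,\qquad \cT_{\beta^2\theta}\phi(m)\ge\phi(m)\quad\text{if }\beta>1 .
\]
\end{lemma}

\begin{proof}
Write
\[
u=\ln m+u_0,\quad u_i=\ln(m_i\vee1)+u_0,\quad y=y_\theta(u),\quad y_i=y_\theta(u_i),\quad \Delta=\theta+\sigma^2y^2/2,
\]
and $D=u-u_1=D(m)$. Every $o(\cdot)$ below is uniform in $m$, and $K$ may depend on $B$.

Let $g(t)=e^{-\gamma t}y_\theta'(t)>0$. Then $g=\theta/\nu_n$ on $(-\infty,0]$. For $t>0$, \eqref{nun} and \eqref{ode} give
\[
\nu_ng'=(\sigma^2y_\theta-\eps_-)g\le\sigma^2y_\theta y_\theta' .
\]
Hence $\nu_ng(t)\le\Delta$ for all $t\le u$. We claim that
\begin{equation}\label{rem}
\mathcal R:=\int_{u_1}^u|g(u)-g(t)|e^{\gamma t}\dd t\le K\Delta\,D\min(1,\tau D).
\end{equation}
If $\eps\le0$, this follows from $\gamma=0$, $g\le K\Delta$ and $|g'|\le K\tau\Delta$. If $\eps>0$, then $0\le g(u)-g(u-r)\le g(u)\min(1,Kyr)$ and $\nu_ng(u)e^{\gamma u}=\Delta+\eps y$. Since $\eps=\nu_n\gamma$,
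\[
\mathcal R\le K\Delta\int_0^D\min(1,Kyr)\,\dd r+Ky^2\int_0^D\gamma re^{-\gamma r}\dd r .
\]
This gives \eqref{rem}, because $y,\gamma\le K\tau$ and $\gamma re^{-\gamma r}\le\min(1,\gamma r)$. As $\tau\to0$, the uniform integrability in Lemma \ref{disc} shows that $\E\mathcal R=o(\Delta)$.

Now $y-y_1$ differs from $g(u)(z(u)-z(u_1))$ by at most $\mathcal R$. Moreover $\E|z(u_1)-z(u+\ln V_1)|\le e^{\gamma u_0}\eta(m)$, and $e^{\gamma u_0}\to1$. By \eqref{nun},
\[
bp\,\E[y-y_1]=\nu_ny_\theta'(u)-\mathcal E=\Delta+\eps y-\mathcal E,\qquad\text{where}\quad |\mathcal E|\le\big(2\eta(m)/\nu+o(1)\big)\Delta .
\]
Since $bp=1+\eps$, this reads
\begin{equation}\label{lin}
bp\,\E y_1=y-\Delta+\mathcal E .
\end{equation}
Next, $y_\theta'\le K(\Delta+\eps_+y)$ on $(-\infty,u]$. So, for $i\ne j$,
\begin{equation}\label{quad}
0\le y^2-\E[(y_i)_+(y_j)_+]\le Ky(\Delta+\eps_+y)\,\E D\le K\tau\Delta=o(\Delta).
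\end{equation}
Also $p^2\binom b2\to\sigma^2/2$, and $y^3+\theta y+\theta^2=o(\Delta)$.

If $\beta<1$, then $\phi(m_i)\le\beta y_i\le\beta y$. If $\beta>1$, then $\phi(m_i)=\beta(y_i)_+\ge\beta y_i$. Expand the product in the definition of $\cT$ and use \eqref{lin} and \eqref{quad}. We find that $\cT_{\beta^2\theta}\phi(m)-\phi(m)$ is at most (if $\beta<1$), or at least (if $\beta>1$),
\[
\beta^2\theta+\beta(y-\Delta+\mathcal E)+\beta^2\sigma^2y^2/2-\beta y+o(\Delta)=\beta(\beta-1)\Delta+\beta\mathcal E+o(\Delta).
\]
It remains to choose $m_0$ so that $4\eta(m)/\nu\le|\beta-1|$ for all $m\ge m_0$.
\end{proof}

\begin{proposition}\label{mgf}
Let $\theta=\theta_n\to0$ with $\theta>\theta_*$, and fix $\delta\in(0,1)$ and $B\ge4/\sigma^2$. For large $n$ the following hold.
\begin{itemize}
\item[(i)] $\E e^{(1-\delta)\theta X(m)}\le1+K_\delta\tau$ whenever $\ln m\le U(\theta)$.
\item[(ii)] $\E e^{(1+\delta)\theta X(m)}\ge1+B\tau$ for $m=\lceil m_0e^{u_B}\rceil$, where $m_0>s$ depends only on $\delta$.
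\end{itemize}
\end{proposition}

\begin{proof}
(i) We apply Lemma \ref{approx} with $\theta'=\theta/(1+\delta)$ and $\beta^2=1-\delta^2$, so that $\vartheta:=\beta^2\theta'=(1-\delta)\theta$. For any fixed $u_0$ we have $y_{\theta'}(U(\theta)+u_0)\le K_\delta\tau$. This is clear if $\theta'\le\theta_*$, and otherwise it follows from Lemma \ref{U}(i),(ii) and $\tau\to0$.

For $m<m_0$, Lemma \ref{basic} gives $\E e^{\vartheta X(m)}-1\le K\theta$, with $K$ depending on $m_0$. On the other hand $y_{\theta'}(u_0)\sim\theta'u_0/\nu$. So we can fix $u_0$ large enough that $\E e^{\vartheta X(m)}-1\le\phi(m)$ for all $m<m_0$.

By \eqref{iter}, $\cT_\vartheta^k0(m)$ increases to $\E e^{\vartheta X(m)}-1$ as $k\to\infty$. Induction on $k$ shows that $\cT_\vartheta^k0(m)\le\phi(m)$ whenever $\ln m\le U(\theta)$: use the previous paragraph for $m<m_0$, and monotonicity with Lemma \ref{approx} for $m\ge m_0$. This proves (i).

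(ii) Take $\beta^2=1+\delta$, $\vartheta=\beta^2\theta$ and $u_0=-\ln m_0$, so that $\phi$ vanishes on $\{0,\dots,m_0\}$. Since $Q=O(\tau^2)$ on $[0,2B\tau]$, we have $B\tau\le y_\theta(\ln m+u_0)\le2B\tau$. By Lemma \ref{approx}, $\phi\le\cT_\vartheta\phi$ on $\{0,\dots,m\}$, and so $\phi(m)\le\cT_\vartheta^k\phi(m)$ for all $k$.

The product in \eqref{iter} is at most $(1+\phi(m))^m$, and it equals $1$ once $k$ exceeds the height of $T_m$. If $\E e^{\vartheta X(m)}$ is finite, dominated convergence gives $\E e^{\vartheta X(m)}\ge1+\phi(m)\ge1+B\tau$. If it is infinite, there is nothing to prove.
\end{proof}

\subsection{The upper bound}

Fix $\delta\in(0,1)$ and put $\bar\theta=h/k_n^*$, which tends to $0$ by Lemma \ref{kn}. For integers $0\le j<h$, let
\[
\theta_j=\min\big(U^{-1}(h-j),\bar\theta\big).
\]
The definition of $k_n^*$ gives $k_n^*\le h/U^{-1}(h)$, so $\theta_0=U^{-1}(h)\le\theta_j$. It also gives $\theta_jk_n^*\ge j$ and, by Lemma \ref{U}(i),
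\[
\theta_0k_n^*\ge\tfrac12\big(h-U(2\theta_0)\big)\ge c/\tau(\theta_0)\to\infty .
\]
Proposition \ref{mgf}(i) holds along every sequence $\theta_n\to0$, hence uniformly in $\theta\in(\theta_*,\bar\theta]$. Since $U(\theta_j)\ge h-j$, Markov's inequality yields
\[
\P(X(m)\ge t)\le2e^{-(1-\delta)\theta_jt}\qquad\text{if }\ln m\le h-j .
\]
Taking $j=0$ shows that $C_0/k_n^*\toP0$. By Lemma \ref{basic}, the expected number of vertices with $h-j-1<\ln n_v\le h-j$ is at most $Ke^j$. Therefore
\[
\P\Big(\max_vX_v\ge\frac{1+\delta}{1-\delta}k_n^*\Big)\le K\sum_je^{j-(1+\delta)\theta_jk_n^*}\le K\sum_{j\ge0}e^{-\delta\max(j,\,\theta_0k_n^*)}\to0 .
\]

\subsection{The lower bound}

It is enough to treat the smallest admissible weight, $w(m)=\one_{\{m>s\}}$. For this weight $X(m)$ is stochastically increasing in $m$. We need two more lemmas. The first provides many independent trials.

\begin{lemma}\label{line}
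Let $x=x_n\ge1$ and $R=R_n\to\infty$, with $Rx\le n$. With high probability, at least $n/(2Rx)$ of the topmost vertices with $n_v<Rx$ satisfy $n_v\ge x$.
\end{lemma}

\begin{proof}
Consider a ball that does not lie in the sub-tree of one of these vertices. It is stored either at a vertex with $n_v\ge Rx$, or in a sub-tree with fewer than $x$ balls rooted at a child of such a vertex. There are at most $(s+bx)M_n(Rx)$ such balls, and the expectation of this number is $O(n/R)$. So with high probability the sub-trees in question hold at least $n/2$ balls, and each holds fewer than $Rx$.
\end{proof}

The second lemma bounds the cost of making a cluster wide. Let $Z_j=\#\{v\in\cC_\circ:|v|=j\}$.

\begin{lemma}\label{wide}
If $|\eps|\le1/10$, then for every integer $J\ge1$ there is $\ell\le20\sqrt J$ such that
\[
\P(Z_\ell\ge2J)\ge\exp\big(-K(\sqrt J+\eps_-J)\big).
\]
\end{lemma}

\begin{proof}
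By monotonicity we may assume that $\eps\le0$. Under a new law $\P'$, retain the edges between levels $j$ and $j+1$ with probability
\[
p'_j=\frac{1+|\eps|}b\Big(\frac{j+11}{j+10}\Big)^2\le\frac23 .
\]
Then $e_j:=\E'Z_j=(1+|\eps|)^j(j+10)^2/100$. Let $\ell$ be the first index with $e_\ell\ge4J$, so that $\ell\le20\sqrt J$ and $e_\ell\le8J$. The variance of $Z_\ell/e_\ell$ under $\P'$ is at most $\sum_{j\ge1}1/e_j\le10$. By the Paley--Zygmund inequality, $\P'(Z_\ell\ge2J)\ge1/44$.

Explore $\cC_\circ$ down to level $\ell$, and let $\mathcal D$ be the relative entropy of the law of this exploration under $\P'$ with respect to its law under $\P$. Then
\[
\mathcal D\le\sum_{j<\ell}be_j\frac{(p'_j-p)^2}{p(1-p)}\le K\eps^2\sum_{j<\ell}e_j+K\ell(1+|\eps|)^\ell .
\]
Since $e_{j+1}-e_j\ge|\eps|e_j$, the first term is at most $K|\eps|J$. The second is at most $K\ell$ if $\ell|\eps|\le1$, and otherwise it is at most $Ke_\ell/\ell\le K|\eps|J$. We conclude with the standard inequality $\P'(E)\ln(1/\P(E))\le\mathcal D+\ln2$, applied to $E=\{Z_\ell\ge2J\}$.
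\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In view of Lemma \ref{kn} and the upper bound, it remains to show that for fixed $i\ge1$ and $\delta\in(0,1/10)$, we have $C_i\ge(1-7\delta)k_n^*$ with high probability.

\emph{Step 1: choice of the scale.} Choose $\theta^\circ>\theta_*$ with $(h-U(\theta^\circ))/\theta^\circ\ge(1-\delta)k_n^*$, and put
\[
\theta=(1+\delta)\theta^\circ,\qquad H=h-U(\theta),\qquad k=(1-5\delta)H/\theta .
\]
Then $k\ge(1-7\delta)k_n^*$ and $\theta\le2h/k_n^*\to0$. By Lemma \ref{U}(i),
\begin{equation}\label{H}
H\ge c\delta/\tau\to\infty .
\end{equation}
Let $B$ be a large constant, to be chosen in Step 3. By Lemma \ref{U}(ii),(iii), there is a constant $\zeta\in(0,\delta/3)$ such that $U((1+3\zeta)\theta)\ge u_B+c/(B\tau)$. Put $\vartheta=(1+\zeta)\theta$, and let $m$ be given by Proposition \ref{mgf}(ii), applied with $\zeta$ in place of $\delta$. Since $\tau\to0$, we have $\ln m\le U((1+3\zeta)\theta)\le h-H$. The two parts of Proposition \ref{mgf} now give
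\[
\E e^{\vartheta X(m)}\ge1+B\tau,\qquad \E e^{(\vartheta+\zeta\theta)X(m)}\le1+O(\tau).
\]

\emph{Step 2: a sum of independent clusters.} Let $\tilde X=X(m)\wedge\delta k$. As $\theta k\to\infty$,
\[
\E e^{\vartheta X(m)}-\E e^{\vartheta\tilde X}\le e^{-\zeta\theta\delta k}\,\E\big[e^{(\vartheta+\zeta\theta)X(m)}-1\big]=o(\tau).
\]
Hence $\chi:=\E e^{\vartheta\tilde X}\ge e^{B\tau/3}$. Put $J=\lceil6H/(B\tau)\rceil$, so that $\chi^J\ge e^{2H}$. Let $S_j$ be the sum of $j$ independent copies of $\tilde X$. Stop the martingale $e^{\vartheta S_j}\chi^{-j}$ when $S_j$ first reaches $k$, or at time $J$ if that is earlier. The overshoot is at most $\delta k$, so
\[
1\le e^{(1+\delta)\vartheta k}\,\P(S_J\ge k)+e^{\vartheta k}\chi^{-J}.
\]
Since $(1+\delta)\vartheta k\le(1-3\delta)H$, we obtain
\begin{equation}\label{SJ}
\P(S_J\ge k)\ge\tfrac12e^{-(1-3\delta)H}.
\end{equation}

\emph{Step 3: joining the clusters.} By \eqref{H}, $\sqrt J+\eps_-J\le KH/\sqrt{\delta B}$, with $K$ independent of $B$. Let $K_1=\sup_{j\ge1}\E D(j)$, which is finite by Lemma \ref{disc}. We choose $B$ so large that the level $\ell$ of Lemma \ref{wide} satisfies
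\[
\P(Z_\ell\ge2J)\ge e^{-\delta H}\qquad\text{and}\qquad4K_1\ell\le\delta H .
\]
Consider a split tree with $m'\ge x:=e^{h-(1-\delta)H}$ balls, and note that $x\ge me^{4K_1\ell}$. For a vertex $v$ at level $\ell$, summing along the path from the root gives $\E\ln(m'/(n_v\vee1))\le K_1\ell$. As $m\ge2$, Markov's inequality gives $\P(n_v<m)\le1/4$.

The percolation is independent of the $n_v$. Given a configuration with $Z_\ell\ge2J$, select $2J$ vertices of $\cC_\circ$ at level $\ell$. With probability at least $1/2$, at least $J$ of them have $n_v\ge m$. The variables $X_v$ at these vertices are conditionally independent, and each stochastically dominates $\tilde X$. By \eqref{SJ},
\[
\P(X(m')\ge k)\ge\tfrac14e^{-(1-2\delta)H}\qquad\text{for all }m'\ge x .
\]

\emph{Step 4: independent trials.} Apply Lemma \ref{line} with $R=H$. With high probability it gives at least $e^{(1-\delta)H}/(2H)$ non-root vertices with $n_v\ge x$ and disjoint sub-trees. For these vertices, the events $\{\xi_v=0,\,X_v\ge k\}$ are conditionally independent, and each has probability at least $ce^{-(1-2\delta)H}$. The sum of these probabilities is at least $ce^{\delta H}/H\to\infty$. So with high probability at least $i$ of the events occur, and then $C_i\ge k$.
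\end{proof}

\section{Proof of Theorem \ref{T4}}\label{S6}

Write $p=p_n$, $I=I(p)$ and $h=\ln n$. The assumptions give $c\le I\le\ln(1/p)=o(h)$. There are $t_k=\frac1{(b-1)k+1}\binom{bk}k$ sub-trees of $\T$ that have $k$ vertices and contain the root. As in \cite{AC}, Stirling's formula gives
\begin{equation}\label{size}
\P(|\cC_\circ|=k)=t_kp^{k-1}(1-p)^{(b-1)k+1}\asymp p^{-1}k^{-3/2}e^{-kI},
\end{equation}
uniformly in $k\ge1$ and $p\le1/b$. The cluster $\cC_\circ$ is a subcritical Galton--Watson tree, and $C_0\le|\cC_\circ|$, so $C_0$ is tight. Since $X_v\le|\cC_v|$ and $\E N^{(n)}\le Kn$,
\[
\P\big(\max_vX_v\ge k\big)\le Knp^{-1}e^{-kI},
\]
which tends to $0$ for $k=\lceil(1+\delta)h/I\rceil$ and any $\delta>0$.

For the lower bound, fix $\delta\in(0,1)$ and let $k=\lceil(1-\delta)h/I\rceil\le Kh$. Given $|\cC_\circ|=k$, the cluster is a uniform $b$-ary tree with $k$ vertices. The mean height of such a tree is $O(\sqrt k)$, by Flajolet and Odlyzko \cite{FO}. So by \eqref{size}, with probability at least $n^{-1+\delta-o(1)}$ the cluster $\cC_\circ$ has $k$ vertices and height at most $K\sqrt k$.

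Choose a constant $\alpha_0<1$ with $\alpha_0^k\ge n^{-\delta/2}$. By Condition \ref{cond} and \eqref{var}, there are $\eta\in(0,1)$ and $m_0$ such that $\P(\min_im_i\ge\eta m)\ge\alpha_0$ for all $m\ge m_0$. Put $x=m_0\eta^{-K\sqrt k}=n^{o(1)}$, and let $m\ge x$. Revealing the splits one at a time from the root, we see that any given tree with $k$ vertices and height at most $K\sqrt k$ is contained in $T_m$ with probability at least $\alpha_0^k$. Hence
\[
\P(X(m)\ge k)\ge n^{-1+\delta/2-o(1)}\qquad\text{uniformly in }m\ge x .
\]
Lemma \ref{line}, which does not involve percolation, applies with $R=h$ and provides $n^{1-o(1)}$ disjoint sub-trees with at least $x$ balls each. As in Step 4 above, it follows that $C_i\ge k$ with high probability.\qed

\medskip
It remains to justify the claim about the two extreme ranges in Section \ref{secmain}. If $p_n\le n^{-\delta}$, then $\P(\max_{v\in T_n}|\cC_v|\ge k)\le Knt_kp_n^{k-1}\to0$ for a large fixed $k$. If $nq_n=O(1)$, then by Lemma \ref{basic} the expected number of removed edges of $T_n$ that cut off at least $x$ balls is $O(1/x)$, for every $x\ge1$. Both the number of detached sub-trees and their sizes are then tight. In either case $C_1$ is tight.

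\end{document}
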